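\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\xhdr}[1]{\vspace{2mm}\noindent{\bf #1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathtt{OPT}}
\newcommand{\net}{\mathcal{N}}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\sd}{\mathrm{sd}}

\title{Contextual Search with Hidden Actions:\\ The Price of Moral Hazard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feng, Ma, Peng and Wan introduced contextual search in principal-agent games for linear contracts and observable actions. They left open the hidden-action model of contract theory, in which the principal sees only a random outcome. We determine the Stackelberg regret of this model.

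With $n$ hidden actions, $d$-dimensional adversarial cost contexts and \emph{arbitrary bounded contracts}, regret $O((nd\log T)^{1/4}T^{3/4})$ is achievable over $T$ rounds. The bound does not depend on the number of outcomes, and the known outcome distributions may be arbitrary. It is optimal in $n$, $d$ and $T$ simultaneously, up to a factor $O(\log T)$, whenever $n,d\ge 100\ln T$ and $T\ge nd^2$.

For linear contracts the rate is $\widetilde\Theta(\sqrt{ndT})$, even if both costs and outcome distributions are unknown. For general contracts with reward contexts it is $T^{1-\Theta(1/d)}$, already with four actions. Finally, if learning parity with noise is hard, no polynomial-time algorithm has regret $\mathrm{poly}(n,d)\,T^{1-\Omega(1)}$, even with two outcomes.
\end{abstract}

\section{Introduction}

In \emph{contextual pricing}, a seller learns a buyer's linear valuation from purchase decisions, and the regret grows only like $\log\log T$ \cite{KL03,LS18,LLS21}. Feng, Ma, Peng and Wan \cite{FMPW25} extended the problem to principal-agent games, where the costs or the rewards of an agent's actions are linear in observed contexts. They found that a third action already makes the regret polynomial. The cause is \emph{degeneracy}: an action that no contract induces gives almost no feedback. They bounded the Stackelberg regret between $T^{1/2-1/(2d)}$ and $T^{1-\Theta(1/d)}$.

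Their model makes two simplifications. The outcome reveals the action, and the contract is a single number, the agent's share of the reward. Contract theory begins where these simplifications end. Under \emph{moral hazard}, the action only changes the distribution of the outcome, and the principal may attach a separate payment to each outcome. Feng et al.\ pose contextual learning with hidden actions as an open direction. There is reason for pessimism: even without contexts, the general regret bounds for $m$ outcomes are exponential either in $m$ \cite{Zhu23,ASZ26} or in the number of actions \cite{BCMG24}.

\begin{quote}
\emph{Can a principal who observes only outcomes compete with the optimal contract for each arriving agent, with regret polynomial in the size of the problem? If so, what is the optimal rate?}
\end{quote}

\begin{table}[t]
\centering\small
\begin{tabular}{lllccl}
\toprule
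Action & Contracts & Context & Upper bound & Lower bound &\\
\midrule
observed & linear & cost or reward & $T^{1-\Theta(1/d)}$ & $T^{1/2-1/(2d)}$ & \cite{FMPW25}\\
\midrule
hidden & linear & cost and reward & $\sqrt{ndT}\log T$ & $\sqrt{ndT/\log n}$ & Thm.~\ref{thm:linear}\\
hidden & general & cost & $(nd\log T)^{1/4}T^{3/4}$ & $(nd)^{1/4}(T/\log T)^{3/4}$ & Thms.~\ref{thm:upper}, \ref{thm:lower}\\
hidden & general & reward & $T^{1-1/(2d+2)}$ & $T^{1-4/\lfloor d/2\rfloor}$ & Thm.~\ref{thm:reward}\\
\bottomrule
\end{tabular}
\caption{Classic Stackelberg regret. Our bounds hide absolute constants only. The upper bounds hold for all parameters, and the lower bounds hold in the ranges stated in the theorems.}
\label{tab:results}
\end{table}

\subsection{Our Contributions and Techniques}

The answer is yes for cost contexts and no for reward contexts. Table~\ref{tab:results} lists the rates.

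\xhdr{General contracts with cost contexts.}
Our main result is the regret bound $O((nd\log T)^{1/4}T^{3/4})$ (Theorem~\ref{thm:upper}). It holds for every compact convex class of bounded contracts that contains the contract handing over the whole reward. Actions may be degenerate, and their outcome distributions may be linearly dependent, nearly equal, or equal.

The principal's utility is discontinuous, so we work with the agent's indirect utility. This function is convex, and the observed outcome is an unbiased estimate of its gradient. An $\eps$-optimal contract can depend on features of size $\eps^2$ in this function, and it is too expensive to learn it that accurately everywhere. We attach one \emph{anchor} contract to each action. We then show that a hypothesis promising a higher profit must deviate from the average hypothesis along a segment that starts at an anchor, and that the regret on this segment is controlled by the size of the deviation. There are infinitely many such segments, but $2n$ random variables control the deviations along all of them. This removes the dependence on the number of outcomes.

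\xhdr{Degenerate actions that hide one another.}
The bound is tight in all three parameters (Theorem~\ref{thm:lower}). In the hard instance, one action is worth an extra $\eps$ to the principal. Other actions outbid it everywhere except near a secret corner of the contract space, and they change the outcome distribution by only about $\eps^2$. Reading the corner from them takes about $\eps^{-4}$ samples. The instance contains $\widetilde\Theta(n)$ copies of this gadget, all but one of which are degenerate.

\xhdr{Linear contracts and reward contexts.}
For linear contracts we obtain regret $O(\sqrt{ndT}\log T)$ and a matching lower bound (Theorem~\ref{thm:linear}). The upper bound applies in particular to both models of \cite{FMPW25}, with the hidden vector fixed in advance. For general contracts, cost and reward contexts behave very differently. The rate $T^{1-\Theta(1/d)}$, which \cite{FMPW25} proved against a pessimistic benchmark, becomes the true rate of the classic regret under reward contexts (Theorem~\ref{thm:reward}). All our lower bounds use i.i.d.\ contexts from a known distribution.

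\xhdr{A computational price.}
Our algorithms are not efficient. Under a standard cryptographic assumption, no efficient algorithm has comparable regret (Theorem~\ref{thm:lpn}).

\subsection{Related Work}

\xhdr{Learning contracts.}
Ho, Slivkins and Vaughan \cite{HSV16} began the study of contracts under outcome feedback. Without contexts and with unboundedly many actions, Zhu et al.\ \cite{Zhu23} studied regret of the form $T^{1-\Theta(1/m)}$, and Ai, Simchi-Levi and Zhong \cite{ASZ26} determined the exponent $m/(m+1)$. In the hard instances of \cite{ASZ26} only the costs are unknown, so knowing the outcome distributions does not by itself remove the dependence on $m$. Bacchiocchi et al.\ \cite{BCMG24} obtain regret $\widetilde O(m^nT^{4/5})$ with unknown distributions. Their algorithm explores with payments $m$ times larger than those of the benchmark, so it does not conflict with Theorem~\ref{thm:reward}. Polynomial bounds are known under stochastic dominance and concavity \cite{CCDH24}, and under inducibility assumptions that exclude degeneracy \cite{Wu24}. Linear contracts with finitely many actions and no contexts are treated in \cite{BCMG25}. We know of no earlier bound for general contracts and arbitrary known outcome distributions that is polynomial in $n$ and free of $m$, even without contexts (see Remark~\ref{rem:class}).

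\xhdr{Ideas we borrow.}
The reduction from regret to a one-round inequality follows the information ratio \cite{RV16} and the decision-estimation framework \cite{FKQR21}. Our estimator is an online form of estimation by pairwise tests \cite{Yat85}. Lemma~\ref{lem:shrink} is the standard conversion of approximate incentives into exact ones \cite{DRT21,Zhu23}. The upper bound for linear contracts adapts an idea of Lykouris et al.\ \cite{Lyk25}: a monotone demand curve with $n$ steps can be explored like $n$ arms. The lower bound for linear contracts perturbs an equal-revenue curve, as in \cite{KL03,BCMG25}. The main new arguments are in Section~\ref{sec:cost}.

\section{Preliminaries}

\subsection{The Hidden-Action Game}

A game has a finite outcome set $\Omega$, a reward vector $r\in[0,1]^\Omega$, and a set $A$ of at most $n$ actions. Action $a$ has an outcome distribution $F_a$ and a cost $c_a\ge0$, and some action has cost zero. The principal chooses a contract $p$ from a compact convex class $P$ with $r\in P\subseteq[0,1]^\Omega$. We speak of \emph{general contracts} if $P=[0,1]^\Omega$, and of \emph{linear contracts} if $P=\{xr:x\in[0,1]\}$.

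Under contract $p$ and action $a$, the agent's utility is $F_a\cdot p-c_a$ and the principal's is $F_a\cdot(r-p)$. The agent best responds, breaking ties in the principal's favor and then by a fixed order. Let $\OPT$ be the principal's largest utility. Since $p=r$ earns zero, $\OPT\in[0,1]$. The \emph{loss} of a contract is $\OPT$ minus its utility to the principal.

In the upper bounds we describe a contract by the part $q=r-p$ that the principal keeps. The set $Q=r-P$ is convex and contains $0$, and $Q-Q\subseteq[-1,1]^\Omega$. We use the seminorm
\[
\|G\|_Q=\max_{q,q'\in Q}G\cdot(q-q'),\qquad\text{which satisfies } |G\cdot q|\le\|G\|_Q\le\|G\|_1\text{ for } q\in Q .
\]

\subsection{Contextual Search with Hidden Actions}

A hidden vector $\hat\theta$ in the Euclidean unit ball $\mathbb B_d$ is fixed in advance. In each of $T\ge3$ rounds, an adaptive adversary reveals $\Omega,r,P,A$ and a context $(c^0_a,\mu_a,F^0_a,\Phi_a)$ for each action. These must define a valid game through
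\[
c_a=c_a^0+\ip{\mu_a,\hat\theta},\qquad F_a=F_a^0+\Phi_a\hat\theta,
\]
where $\|\mu_a\|_2\le1$ and $\|\Phi_ax\|_1\le2\|x\|_2$ for all $x$. The principal offers a contract, the agent best responds with some $a$, and the principal observes only an outcome $\omega\sim F_a$. The \emph{Stackelberg regret} is the expected sum of the losses over all rounds. We omit the round index when we can.

In the \emph{cost-context setting} all $\Phi_a$ vanish, and in the \emph{reward-context setting} all $\mu_a$ vanish. The cost-context model of \cite{FMPW25} has linear contracts and point masses $F_a$. Their reward-context model reduces to ours by replacing the observed reward with a coin of that bias.

\xhdr{Hypotheses.}
For $\delta\in(0,1]$, let $\net$ be a $\delta$-net of $\mathbb B_d$ with $|\net|\le(3/\delta)^d$. In each round, every $\theta\in\net$ defines a game. Its costs are $c^0_a+\ip{\mu_a,\theta}$, and its distributions are the $\ell_1$-nearest probability vectors to $F^0_a+\Phi_a\theta$. These costs may be negative, which is harmless below. Write $\OPT_\theta$ for the optimum of this game and $F_\theta(q)$ for the outcome distribution that $q$ induces in it. We use the same notation for the true game $\hat\theta$.

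Fix $\theta^\circ\in\net$ within distance $\delta$ of $\hat\theta$. Its costs are within $\delta$ of the true ones, and its distributions are within $4\delta$ in $\ell_1$. So for every contract and action, both players' utilities are within $5\delta$ of the true ones.

\subsection{Tools for Regret Analysis}

\begin{lemma}[cf.\ \cite{DRT21,Zhu23}]\label{lem:shrink}
Let two games share $\Omega,r,P,A$, and let both players' utilities differ between them by at most $\eta$ for every contract and action. If $q$ is optimal in the first game and $\eps\in(0,1]$, then $(1-\eps)q$ earns at least $\OPT_1-\eps-3\eta/\eps$ in the second.
\end{lemma}
\begin{proof}
Let $q$ induce $a$ in the first game, and let $(1-\eps)q$ induce $b$ in the second. Work in the second game. At $q$, action $a$ is within $2\eta$ of a best response. Moving to $(1-\eps)q$ raises the agent's utility from each action $a'$ by $\eps F_{a'}\cdot q$. Hence $F_b\cdot q\ge F_a\cdot q-2\eta/\eps\ge\OPT_1-3\eta/\eps$. Multiply by $1-\eps$.
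\end{proof}

The regret lower bounds use the following standard argument. Consider games indexed by a random secret $\zeta$, and let $F^\zeta(p)$ be the outcome distribution induced by $p$. Draw $B$ independent secrets $\zeta_1,\dots,\zeta_B$. In each round, announce an independent uniform index $i\in[B]$ and play the game of $\zeta_i$.

\begin{lemma}\label{lem:hide}
Suppose there are distributions $F^{\mathrm{ref}}(p)$ such that, for every contract $p$,
\[
\E_\zeta\,\KL\big(F^{\mathrm{ref}}(p)\,\|\,F^\zeta(p)\big)\le\frac{B}{8T}
\qquad\text{and}\qquad
\Pr_\zeta[\,p\text{ has loss less than }\Delta\,]\le\frac14 .
\]
Then every algorithm has regret at least $\Delta T/2$ for some choice of the secrets.
\end{lemma}
\begin{proof}
Fix $i$ and the secrets other than $\zeta_i$. Let $\mathbb P_{\zeta_i}$ be the law of the transcript. Let $\mathbb P_{\mathrm{ref}}$ be its law when rounds with index $i$ are answered from $F^{\mathrm{ref}}$; this law does not depend on $\zeta_i$. There are $T/B$ such rounds in expectation, so the chain rule gives $\E_{\zeta_i}\KL(\mathbb P_{\mathrm{ref}}\|\mathbb P_{\zeta_i})\le1/8$. By the inequalities of Pinsker and Jensen, the average total variation distance is at most $1/4$. The index in round $t$ is independent of the past. Given that it equals $i$, the loss is therefore below $\Delta$ with probability at most $1/4+1/4$. Losses are nonnegative, so the claim follows by summing over rounds.
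\end{proof}

In the cost-context lower bounds, a secret is a sign vector of length at most $d/B$, and $\hat\theta$ is the concatenation of the secrets divided by $\sqrt d$. A cost that is affine in the secret, with gradient of norm at most $1/\sqrt d$, is then given by a valid context that reveals only the index. We also use a \emph{code}: for $N\le \exp(k/8)$ there are $N$ vectors in $\{\pm1\}^k$ with pairwise inner products at most $k/2$. They can be chosen greedily, since by Hoeffding's inequality each choice excludes at most an $\exp(-k/8)$ fraction of the cube.

\section{From Regret to a One-Round Inequality}\label{sec:alg}

In this section we assume cost contexts or linear contracts. Fix $\eps\in(0,1/2]$ and set
\[
\rho=\frac{\eps^2}{12n},\qquad \delta=\frac{\rho}{14n^4T}.
\]
We perturb every contract slightly, so that $\theta^\circ$ predicts the true response. For each ordered pair of actions $(a,b)$, fix a segment in $Q$ along which $(F_a-F_b)\cdot q$ changes by $\|F_a-F_b\|_Q$. The principal can do this: with cost contexts she knows the distributions, and with linear contracts she takes $Q$ itself. Let $\xi\in Q$ be the average of independent uniform points of these segments, and put $q^\xi=(1-\rho)q+\rho\xi$. Define
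\[
\Pi_\theta(q)=\E_\xi\big[F_\theta(q^\xi)\cdot q^\xi\big],\qquad
I_{\theta\theta'}(q)=\E_\xi\big\|F_\theta(q^\xi)-F_{\theta'}(q^\xi)\big\|_Q^2 .
\]
Given a distribution $\nu$ on $\net$ and independent $\theta,\theta'\sim\nu$, define the mean optimum, the \emph{gap} and the \emph{disagreement} by
\[
\bar u=\E\,\OPT_\theta,\qquad g(q)=\bar u-\E\,\Pi_\theta(q),\qquad v(q)=\E\, I_{\theta\theta'}(q).
\]

\begin{definition}
A round is \emph{$\gamma$-explorable} if for every $\nu$ some $q\in Q$ has $g(q)\le18\eps+\gamma v(q)$.
\end{definition}

\begin{proposition}\label{prop:reduction}
If every round is $\gamma$-explorable, where $\gamma\ge1$, then the algorithm below has regret $O(\eps T+\gamma\ln(2|\net|))=O(\eps T+\gamma d\log(nT/\eps))$.
\end{proposition}

\xhdr{Algorithm.} Let $\nu_1$ be uniform on $\net$. In round $t$:
\begin{enumerate}
\item Find a finitely supported distribution $\pi_t$ on $Q$ such that
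\begin{equation}\label{eq:pi}
\E_{q\sim\pi_t}\big[\OPT_\theta-\Pi_\theta(q)-4\gamma\,\E_{\theta'\sim\nu_t}I_{\theta\theta'}(q)\big]\le19\eps\qquad\text{for all }\theta\in\net .
\end{equation}
\item Draw $q\sim\pi_t$ and $\xi$, offer $q^\xi$, and observe $\omega$.
\item Abbreviate $F_\theta=F_\theta(q^\xi)$ and $\ell_{\theta\theta'}=\|F_\theta-F_{\theta'}\|_Q$. Choose $\chi_{\theta\theta'}=-\chi_{\theta'\theta}\in Q-Q$ with $(F_\theta-F_{\theta'})\cdot\chi_{\theta\theta'}=\ell_{\theta\theta'}$, and set
\[
S_{\theta\theta'}=\ell_{\theta\theta'}\Big(\chi_{\theta\theta'}(\omega)-\tfrac12(F_\theta+F_{\theta'})\cdot\chi_{\theta\theta'}\Big),\qquad
\nu_{t+1}(\theta)=\nu_t(\theta)\Big(1+\tfrac1{16}\E_{\theta'\sim\nu_t}S_{\theta\theta'}\Big).
\]
\end{enumerate}
Since $S$ is antisymmetric and $|S_{\theta\theta'}|\le2\ell_{\theta\theta'}\le4$, each $\nu_{t+1}$ is a probability distribution.

\begin{proof}[\bf Proof of Proposition~\ref{prop:reduction}]
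\emph{Step 1 is feasible.} For every $\nu$, the triangle inequality gives $v(q)\le4\,\E_{\theta\sim\nu,\theta'\sim\nu_t}I_{\theta\theta'}(q)$. So for every $\nu$ there is a $q$ for which the $\nu$-average of the bracket in \eqref{eq:pi} is at most $18\eps$. As $q$ varies, the brackets form a bounded subset of $\mathbb R^{\net}$. Take a finite subset that is $\eps$-dense in the maximum norm, and apply the minimax theorem.

\emph{The hypothesis $\theta^\circ$ is accurate.} Fix $q$. Suppose $q^\xi$ induces $a$ in the true game and $b$ in the game $\theta^\circ$. Then the agent's true utility from $a$ exceeds that from $b$ by an amount in $[0,10\delta]$. Let $\ell=\|F_a-F_b\|_Q>0$, and condition on all summands of $\xi$ except the one for $(a,b)$. The utility difference is then uniform on an interval of length at least $\rho\ell/n^2$, so the event has probability at most $10\delta n^2/(\rho\ell)$. Summing over pairs,
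\begin{equation}\label{eq:stable}
\E_\xi\big\|F_{\hat\theta}(q^\xi)-F_{\theta^\circ}(q^\xi)\big\|_Q\le4\delta+10\delta n^4/\rho\le1/T .
\end{equation}

\emph{Total disagreement is small.} Let $J_t=\E_{q\sim\pi_t,\theta'\sim\nu_t}I_{\theta^\circ\theta'}(q)$. Since $\omega\sim F_{\hat\theta}$, we have
\[
\E_\omega S_{\theta^\circ\theta'}\ge\tfrac12\ell_{\theta^\circ\theta'}^2-2\|F_{\hat\theta}-F_{\theta^\circ}\|_Q,\qquad S_{\theta^\circ\theta'}^2\le4\ell_{\theta^\circ\theta'}^2 .
\]
Use \eqref{eq:stable} and the inequality $\ln(1+x)\ge x-x^2$ for $|x|\le1/4$. The expected increase of $\ln\nu_t(\theta^\circ)$ in round $t$ is at least $J_t/64-1/(8T)$. Hence $\E\sum_tJ_t\le64\ln|\net|+8$.

\emph{Regret.} Lemma~\ref{lem:shrink} gives $\OPT_{\hat\theta}\le\OPT_{\theta^\circ}+2\eps$. By \eqref{eq:stable}, the principal earns at least $\E_{q\sim\pi_t}\Pi_{\theta^\circ}(q)-1/T$. By \eqref{eq:pi}, her expected loss in round $t$ is at most $21\eps+1/T+4\gamma J_t$. Sum over $t$.
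\end{proof}

\section{Warm-Up: Linear Contracts}

\begin{theorem}\label{thm:linear}
For linear contracts with both cost and reward contexts, some algorithm has regret $O(\sqrt{ndT}\log T)$. If $n\ge16$, $d\ge9\ln n$ and $T\ge n^3d^2$, then every algorithm has regret $\Omega(\sqrt{ndT/\log n})$ on some cost-context instance with two outcomes.
\end{theorem}

\begin{proof}[\bf Proof of the upper bound]
Let $\Lambda=\lceil\log_2(1/\eps)\rceil$. We show that every round is $\gamma$-explorable for $\gamma=5n\Lambda/\eps$. The bound then follows from Proposition~\ref{prop:reduction} with $\eps=\sqrt{nd/T}\ln T$; it is trivial if this exceeds $1/2$.

Identify a contract with the agent's share $x$, and let $R_\theta(x)$ be the expected reward that it induces under $\theta$. This function is nondecreasing and takes at most $n$ values. Suppose that some $\nu$ has $g>18\eps+\gamma v$ everywhere. Put $\bar R=\E R_\theta$ and $g^0(y)=\bar u-(1-y)\bar R(y)$. The perturbation moves a share by at most $\rho$. So, by averaging over $\xi$, within $\rho$ of each multiple of $\rho$ in $[0,1]$ there is a share $y$ with
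\[
g^0(y)>18\eps+\gamma\operatorname{Var}R_\theta(y).
\]
Let $\mathcal Y$ consist of one such share for each multiple. Every $\theta$ has some $y\in\mathcal Y$ with $(1-y)R_\theta(y)\ge\OPT_\theta-3\rho$. Indeed, if its optimal share $x^*$ is at most $1-2\rho$, there is a $y\in\mathcal Y\cap(x^*,x^*+3\rho]$, and otherwise $\OPT_\theta\le2\rho$.

Define $\sigma_y$ so that $\gamma\sigma_y^2$ is $g^0(y)$ rounded up to a power of two. It takes at most $\Lambda$ values. Group $\mathcal Y$ by the pair $(\sigma_y,\lfloor\bar R(y)/(4\sigma_y)\rfloor)$, and call the largest share in a group its leader.

There are at most $3n$ leaders with a given $\sigma$. To see this, keep those whose second label has the more common parity. Their means $\bar R$ are more than $4\sigma$ apart. By Chebyshev's inequality, some $R_\theta$ is within $2\sigma$ of $\bar R$ at three quarters of them, and it takes distinct values there.

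Let $M(\theta)^2=\sum_z(R_\theta(z)-\bar R(z))^2/\sigma_z^2$, summed over leaders. Then $\E M^2\le3n\Lambda$. If $y$ has leader $z$, monotonicity gives $R_\theta(y)\le R_\theta(z)\le\bar R(y)+(M+4)\sigma_y$. For the share $y$ chosen above for $\theta$, we get
\[
\OPT_\theta-3\rho\le\bar u-g^0(y)+(M+4)\sqrt{2g^0(y)/\gamma}\le\bar u-\tfrac12g^0(y)+(M+4)^2/\gamma .
\]
Averaging over $\theta$ yields $9\eps-3\rho\le33n\Lambda/\gamma=6.6\eps$, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of the lower bound]
Let $N=\lfloor n/4\rfloor$, $k=\lceil8\ln n\rceil$, $B=\lfloor d/k\rfloor$ and $\eps^2=c_0NB/T$, where $c_0$ is a small absolute constant. Then $\eps^2\le c_0/(n^2d)$. The secret $\zeta$ is a uniform word of a code $e_1,\dots,e_N\in\{\pm1\}^k$. The outcomes are failure and success, with rewards $0$ and $1$. Let $x_j=\frac12+\frac{j-1}{8N}$. The windows $[x_j,x_j+8\eps]\subseteq[\frac12,\frac58]$ are disjoint.

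For each $y\in\{0\}\cup\{x_j,x_j+4\eps:j\in[N]\}$ there is a \emph{plain} action with success probability $R(y)=1/(4(1-y))$. The first has cost zero. Each later one has the cost at which it ties with its predecessor at share $y$. A contract that induces a plain action earns at most $1/4$. Let $F^{\mathrm{ref}}$ come from the game with only these actions.

Let $\Delta_j=\frac12(R(x_j+4\eps)-R(x_j))\in[2\eps,4\eps]$. For each $j$, add a \emph{needle} action with success probability $R(x_j)+\Delta_j$. Its cost is the one at which it ties with the best plain action at $x_j$, plus the surcharge $40\eps^2(1-\ip{e_j,\zeta}/k)$. The gradient of this cost in $\zeta$ has norm at most $1/\sqrt d$.

Before the surcharge, needle $j$ beats the best plain action at share $x$ by at most $\Delta_j\min\{x-x_j,\,x_j+8\eps-x\}\le16\eps^2$. A nonzero surcharge is at least $20\eps^2$. So only the needle with $e_j=\zeta$ is ever taken, and only in its window. At $x_j$ it earns at least $\frac14+\frac34\eps$. In its window it changes the success probability by at most $4\eps$, within $[\frac12,\frac23]$, so the divergence is at most $72\eps^2$. A fixed contract lies in the secret window with probability at most $1/N\le1/4$. Lemma~\ref{lem:hide} now applies with $\Delta=3\eps/4$.
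\end{proof}

\section{General Contracts with Cost Context}\label{sec:cost}

\subsection{Upper Bound for Cost Context}

\begin{theorem}\label{thm:upper}
In the cost-context setting, with any number of outcomes and any contract classes $P$, some algorithm has Stackelberg regret $O\big((nd\log T)^{1/4}\,T^{3/4}\big)$.
\end{theorem}

We will show that every round is $\gamma$-explorable for $\gamma=120n/\eps^3$. Fix a round and a distribution $\nu$. Throughout, $\theta$ ranges over the support of $\nu$, and $\E$ and the standard deviation $\sd$ refer to $\theta\sim\nu$. Define the agent's indirect utility and its smoothed version by
\[
U_\theta(q)=\max_a\big[F_a\cdot(r-q)-c_a(\theta)\big],\qquad V_\theta(q)=\E_\xi U_\theta(q^\xi).
\]
Both are convex and continuous, and $|V_\theta-U_\theta|\le\rho$. At $q$, the function $U_\theta$ has the subgradient $-F_\theta(q)$. The function $V_\theta$ has the subgradient $-G_\theta(q)$, where $G_\theta(q)=(1-\rho)\E_\xi F_\theta(q^\xi)$. Write
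\[
\bar V=\E V_\theta,\qquad \bar G=\E G_\theta,\qquad D_\theta=V_\theta-\bar V .
\]
Since $\Pi_\theta(q)\ge G_\theta(q)\cdot q-\rho$, we have
\begin{equation}\label{eq:gap}
g(q)\le\bar u-\bar G(q)\cdot q+\rho .
\end{equation}

\begin{definition}[Anchor and height]
The \emph{anchor} $z_a$ of action $a$ is a minimizer over $Q$ of $\bar V(q)+(1-\eps)F_a\cdot q$. The \emph{height} $h_a(q)\ge0$ is this convex function minus its minimum.
\end{definition}

We write $(z,y]$ for the segment from $z$ to $y$ without its first endpoint. The proof rests on three lemmas about such segments.

\subsubsection{Deviations along Segments}

The first lemma bounds the deviation of $\theta$ from the average along all segments that leave an anchor. We need it for all segments at once, because the segment will later be chosen as a function of $\theta$.

\begin{lemma}\label{lem:dev}
There is a function $M(\theta)\ge0$ with $\E M^2\le2n$ and the following property. Let $a\in A$, $y\in Q\setminus\{z_a\}$ and $\sigma\ge4\rho$, and suppose that $v\le\sigma^2$ on $(z_a,y]$. Then for every $\theta$,
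\[
D_\theta(z_a)-D_\theta(y)\le(3M(\theta)+2)\,\sigma .
\]
\end{lemma}
\begin{proof}
Consider the at most $2n$ random variables
\[
Z_a=V_\theta(z_a),\qquad X_b=\min_{q\in Q}\big[V_\theta(q)+F_b\cdot q\big]\qquad(a,b\in A).
\]
Let $W$ be their centered vector and $\Sigma$ its covariance matrix, and set $M^2=W^\top\Sigma^+W$. Then $\E M^2=\operatorname{rank}\Sigma\le2n$. Since $W$ lies in the range of $\Sigma$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:white}
|\ip{\lambda,W}|\le M\cdot\sd\ip{\lambda,W}\qquad\text{for all vectors }\lambda\text{ and all }\theta .
\end{equation}

Now fix $a,y,\sigma$. The difference $V_\theta(z_a)-V_\theta(y)$ is the average of $G_\theta(x)\cdot(y-z_a)$ over $x\in(z_a,y]$. Each term has variance at most $v(x)$, so
\begin{equation}\label{eq:seg}
\sd\big(V_\theta(z_a)-V_\theta(y)\big)\le\sigma .
\end{equation}
Since $v(y)\le\sigma^2$, there are fixed values of $\xi$ and $\theta'$ for which $\E\|F_\theta(y^\xi)-F_{\theta'}(y^\xi)\|_Q^2\le\sigma^2$. All hypotheses share the same distributions, so $F_{\theta'}(y^\xi)=F_b$ for some action $b$. For every $q$, the subgradient inequality at $y^\xi$ gives
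\[
U_\theta(q)+F_b\cdot q\ \ge\ U_\theta(y^\xi)+F_b\cdot y^\xi-\|F_\theta(y^\xi)-F_b\|_Q .
\]
Replacing $y^\xi$ by $y$ in the first two terms on the right costs at most $2\rho$. Replacing $U_\theta$ by $V_\theta$ on both sides costs another $2\rho$. Therefore $Y=V_\theta(y)+F_b\cdot y-X_b$ satisfies
\[
0\le Y\le\|F_\theta(y^\xi)-F_b\|_Q+4\rho,\qquad\text{and so}\qquad(\E Y^2)^{1/2}\le2\sigma .
\]
We have $V_\theta(z_a)-V_\theta(y)=Z_a-X_b-Y+F_b\cdot y$. With \eqref{eq:seg}, this shows $\sd(Z_a-X_b)\le3\sigma$. Centering the same identity and using \eqref{eq:white} and $Y\ge0$,
\[
D_\theta(z_a)-D_\theta(y)\le3M\sigma-Y+\E Y\le(3M+2)\sigma .\qedhere
\]
\end{proof}

The second lemma bounds the regret of exploring on such a segment.

\begin{lemma}\label{lem:cheap}
For every action $a$, the following hold.
\begin{enumerate}
\item[(i)] $\inf g\le\bar u-F_a\cdot z_a+2\eps$.
\item[(ii)] Let $q^*\in Q$ and $y_s=(1-s)q^*$. If $s\in(0,1]$ and $y_s\ne z_a$, then every $x\in(z_a,y_s]$ satisfies
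\[
g(x)\le\bar u-F_a\cdot x+2\eps+2h_a(y_{s/2})/s .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For $x\in Q$, the vector $H=(1-\eps)F_a-\bar G(x)$ is a subgradient of $h_a$ at $x$. By \eqref{eq:gap} and the minimality of $z_a$,
\[
g(x)\le\bar u-F_a\cdot x+2\eps+H\cdot x,\qquad H\cdot(z_a-x)\le0 .
\]
For $x=\tau z_a$ with $\tau\in(0,1)$, the second inequality gives $H\cdot x\le0$. Letting $\tau\to1$ proves (i).

For $x\in(z_a,y_s]$, the second inequality gives $H\cdot(y_s-x)\ge0$. Hence
\[
\tfrac s2\,H\cdot q^*=H\cdot(y_{s/2}-y_s)\le H\cdot(y_{s/2}-x)\le h_a(y_{s/2}).
\]
Thus $H\cdot x\le H\cdot y_s=(1-s)H\cdot q^*\le2h_a(y_{s/2})/s$, which proves (ii).
\end{proof}

The third lemma shows that a hypothesis with a high optimum must deviate.

\begin{lemma}\label{lem:signal}
Let $q^*$ be optimal for $\theta$ and induce action $a$. Put $y_s=(1-s)q^*$ and $\alpha=\OPT_\theta-F_a\cdot z_a$. Then for every $s\in[0,\eps]$,
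\[
D_\theta(z_a)-D_\theta(y_s)\ge h_a(y_s)+\eps\alpha-4\eps^2 .
\]
\end{lemma}
\begin{proof}
Let $u=\OPT_\theta=F_a\cdot q^*$. The contract $y_s$ earns at most $u$, so the subgradient inequality at $y_s$ gives
\[
U_\theta(y_s)-U_\theta(q^*)\le sF_\theta(y_s)\cdot q^*\le\frac{su}{1-s}\le su+2\eps^2 .
\]
Since $a$ is a best response to $q^*$, we also have $U_\theta(z_a)-U_\theta(q^*)\ge F_a\cdot(q^*-z_a)$. Subtract the first inequality from the second and use $2\rho\le\eps^2$:
\[
V_\theta(z_a)-V_\theta(y_s)\ge F_a\cdot(y_s-z_a)-3\eps^2 .
\]
By the definition of height, $\bar V(y_s)-\bar V(z_a)=h_a(y_s)-(1-\eps)F_a\cdot(y_s-z_a)$. Add these two relations and note that $F_a\cdot(y_s-z_a)=\alpha-su\ge\alpha-\eps$.
\end{proof}

\subsubsection{Regret Analysis}

The deviation in Lemma~\ref{lem:signal} involves the height at $y_s$, while the gap in Lemma~\ref{lem:cheap} involves the height at $y_{s/2}$. We choose a scale $s$ at which the second is not much larger than the first.

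\begin{proof}[\bf Proof of Theorem~\ref{thm:upper}]
Let $\gamma=120n/\eps^3$, and suppose that $g>18\eps+\gamma v$ on all of $Q$. Put
\[
\kappa=\inf g-2\eps\ge16\eps,\qquad\beta(\theta)=\OPT_\theta-\bar u+\kappa,
\]
so that $\E\beta=\kappa$. Fix a $\theta$ with $\beta\ge\kappa/2$, and let $q^*,a,y_s,\alpha$ be as in Lemma~\ref{lem:signal}. By Lemma~\ref{lem:cheap}(i),
\[
\alpha\ge\beta\ge8\eps,\qquad\text{and hence}\qquad\bar u-\OPT_\theta=\kappa-\beta\le\alpha .
\]
Let $\psi(s)=h_a(y_s)+\eps\alpha/2$, and choose $s\in(0,\eps]$ to maximize $s\psi(s)$. Then
\begin{equation}\label{eq:scale}
\psi(s/2)\le2\psi(s),\qquad s\psi(s)\ge\eps\psi(\eps)\ge\eps^2\alpha/2 .
\end{equation}
Lemma~\ref{lem:signal} gives $D_\theta(z_a)-D_\theta(y_s)\ge\psi(s)>0$. In particular $y_s\ne z_a$.

The inequality $F_a\cdot x\ge\OPT_\theta-\alpha$ holds at $x=z_a$ and at $x=y_s$, and so on the whole segment. By Lemma~\ref{lem:cheap}(ii), every $x\in(z_a,y_s]$ therefore has
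\[
\gamma v(x)\le g(x)\le3\alpha+\frac{2h_a(y_{s/2})}{s}\le\frac{6\psi(s/2)}{s}\le\frac{12\psi(s)}{s}.
\]
Apply Lemma~\ref{lem:dev} with $\sigma^2=12\psi(s)/(s\gamma)$. This is allowed because $\sigma^2\ge48\eps/\gamma\ge(4\rho)^2$. We get $\psi(s)\le(3M+2)\sigma$, that is, $s\psi(s)\le12(3M+2)^2/\gamma$. By \eqref{eq:scale},
\[
\beta\le\alpha\le\frac{24(3M+2)^2}{\gamma\eps^2}.
\]

Consequently every $\theta$ satisfies $\beta\le\kappa/2+24(3M+2)^2/(\gamma\eps^2)$. We have $\E(3M+2)^2\le(3\sqrt{2n}+2)^2\le39n$. Taking expectations gives
\[
8\eps\le\frac\kappa2\le\frac{24\cdot39\,n}{\gamma\eps^2}=7.8\,\eps,
\]
a contradiction. So every round is $\gamma$-explorable.

Set $\eps=(nd\ln T/T)^{1/4}$. If $\eps>1/2$, the theorem is trivial. Otherwise Proposition~\ref{prop:reduction} gives regret $O(\eps T+nd\,\eps^{-3}\log T)=O(\eps T)$.
\end{proof}

\begin{remark}\label{rem:class}
Linearity was used only to bound $|\net|$. For any finite class $\net$ of cost predictors, one of which is always within $\delta$ of the true costs, the regret is $O(\eps T+n\eps^{-3}\ln(2|\net|))$. For example, a fixed agent with known distributions and arbitrary unknown costs in $[0,1]^n$ can be learned with regret $\widetilde O(\sqrt n\,T^{3/4})$, whatever the number of outcomes.
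\end{remark}

\subsection{Lower Bound for Cost Context}

\begin{theorem}\label{thm:lower}
Let $n,d\ge100\ln T$ and $T\ge nd^2$. For general contracts, every algorithm has regret $\Omega\big((nd)^{1/4}(T/\log T)^{3/4}\big)$ on some cost-context instance with $O(\log T)$ outcomes.
\end{theorem}

\subsubsection{Instance with Known Actions}\label{sec:gadget}

There is one failure outcome with reward $0$, and there are $2K$ success outcomes $(i,\pm)$, $i\in[K]$, with reward $1$. For a contract $p$, let $p_0$ be the payment on failure, and let $x$ be the average payment on the success outcomes minus $p_0$. Define the \emph{tilt} $\tau\in[-1,1]^K$ by $\tau_i=p_{i,+}-p_{i,-}$. Every tilt is feasible together with $p_0=0$ and $x=1/2$.

An action is given by a \emph{level} $(R,c)$ and a \emph{signature}, which is an affine function $\phi(\tau)=\ip{f,\tau}+\phi(0)$. The action puts mass $R/(2K)\pm f_i$ on $(i,\pm)$ and costs $c-\phi(0)$. The utilities are then
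\begin{equation}\label{eq:util}
\text{agent: }\ p_0+(Rx-c)+\phi(\tau),\qquad\text{principal: }\ R(1-x)-p_0-\ip{f,\tau}.
\end{equation}
For small $\eps>0$ and $\eta=2\eps^2$, we use three \emph{base levels} and a \emph{needle level}:
\[
\big(\tfrac14,0\big),\quad\big(\tfrac12,\tfrac18\big),\quad\big(\tfrac12+2\eps,\ \tfrac18+\eps+2\eta\big);\qquad\quad\big(\tfrac12+\eps,\ \tfrac18+\tfrac\eps2+\eta\big).
\]
They have the following properties.
\begin{enumerate}
\item[(P1)] The agent's best base level changes at $x=\frac12$ and at $x=\frac12+2\eps$. At both ties the principal strictly prefers the higher level. The best base level satisfies $R(1-x)-p_0\le\frac14$, because $p_0\ge\max\{0,-x\}$.
\item[(P2)] The needle level is the average of two base levels. So its value $Rx-c$ never exceeds that of the best base level.
\item[(P3)] At $x=\frac12$, the needle level trails the best base level by exactly $\eta$, and it has $R(1-x)=\frac14+\frac\eps2$.
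\end{enumerate}
The three \emph{plain} actions have a base level and signature zero. Let $F^{\mathrm{ref}}$ come from the game with only these actions.

\subsubsection{The Adversary and Its Analysis}

\xhdr{Adversary.}
For a small absolute constant $c_0$, set
\[
k=\lceil8\ln T\rceil,\quad K=2k,\quad N=\Big\lfloor\frac n{10k}\Big\rfloor,\quad B=\Big\lfloor\frac d{2k}\Big\rfloor,\quad\eta^2=\frac{c_0NB}{kT}\le\frac{c_0}{k^3d}.
\]
Both $N$ and $B$ are at least one. Split the tilt as $\tau=(w,y)$ with $w,y\in[-1,1]^k$, and fix a code $\mathcal C\subseteq\{\pm1\}^k$ of size $N$. The secret $\zeta=(e^*,y^*)$ is uniform on $\mathcal C\times\{\pm1\}^k$. Besides the plain actions, each $e\in\mathcal C$ contributes the following actions.
\begin{itemize}
\item One \emph{needle}, with the needle level and signature $\phi_e(\tau)=\eta\,(20\ip{e,w}/k-19)$.
\item For each base level, $i\in[k]$ and $b\in\{\pm1\}$, one \emph{mask} with signature $\phi_e(\tau)+\eta(1-2by_i)$.
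\end{itemize}
The secret enters only through surcharges on the costs. All actions of $e$ pay $10\eta(1-\ip{e,e^*}/k)$, and a mask also pays $3\eta(1-by^*_i)$.

\begin{proof}[\bf Proof of Theorem~\ref{thm:lower}]
\emph{Validity.} There are $3+N(6k+1)\le n$ actions, and their costs are nonnegative. Each cost has gradient of norm at most $13\eta\le1/\sqrt d$ in $\zeta$. Each signature has $\|f\|_1\le22\eta\le1/(32k)$. So under every action, each success outcome has mass between $1/(32k)$ and $1/(4k)$, and failure has mass at least $1/4$.

\emph{Best responses.} Every signature is at most $4\eta$, and every nonzero surcharge is at least $5\eta$. With (P2), this shows that surcharged actions are never taken. What remains are the plain actions, the needle of $e^*$, and the masks of $e^*$ with $b=y_i^*$. Fix a contract.
\begin{enumerate}
\item[(a)] Suppose $\ip{e^*,w}<4k/5$. Then $\phi_{e^*}(\tau)<-3\eta$, so the needle and the masks have negative signatures, and the agent acts as in the reference game. Distinct codewords satisfy $\ip{e+e',w}\le\|e+e'\|_1\le3k/2<8k/5$. So the supposition fails with probability at most $1/N$.
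\item[(b)] Suppose $y_i^*y_i<1/2$ for some $i$. Then a mask has a strictly larger signature than the needle, and by (P2) the needle is not taken. The other remaining signatures are available at all base levels. By \eqref{eq:util} and (P1), the agent takes the same level as in the reference game, and the principal earns at most $\frac14+22\eta$. This supposition fails with probability at most $2^{-k}$.
\end{enumerate}

\emph{Loss.} Take $p_0=0$, $x=\frac12$ and $\tau=(e^*,y^*)$. The needle has signature $\eta$, and the remaining masks have signature $0$. By (P3) the needle is a best response, so $\OPT\ge\frac14+\frac\eps2-20\eta$. In case (b), the loss is therefore at least $\eps/2-84\eps^2\ge\eps/4$.

\emph{Information.} In case (a), the divergence $\KL(F^{\mathrm{ref}}(p)\|F^\zeta(p))$ is zero. In case (b), it is at most the $\chi^2$-divergence, which is at most $64k\|f\|_2^2=O(k\eta^2)$. In every case it is at most $\ln8<3$. Its average over $\zeta$ is thus at most $O(k\eta^2/N)+3\cdot2^{-k}$, which is at most $B/(8T)$ for small $c_0$.

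Lemma~\ref{lem:hide} gives regret at least $\eps T/8$, and $\eps=\sqrt{\eta/2}=\Omega\big((nd/(k^3T))^{1/4}\big)$.
\end{proof}

\section{General Contracts with Reward Context}

When the outcome distributions are unknown, the anchors are unknown too, and a single degenerate action can hide in exponentially many places.

\begin{theorem}\label{thm:reward}
With both cost and reward contexts and any number of actions, some algorithm has regret $O(T^{1-1/(2d+2)})$. For general contracts and $d\ge2$, every algorithm has regret $\Omega(T^{1-4/\lfloor d/2\rfloor})$ on some reward-context instance with four actions and a fixed context.
\end{theorem}

\begin{proof}[\bf Proof of the upper bound]
Let $\eps=\sqrt3\,T^{-1/(2d+2)}$, which we may assume is at most $1$, and take the net with $\delta=\eps^2$. Treat each $\theta\in\net$ as an arm that offers $(1-\eps)q$, where $q$ is optimal for $\theta$ in the current round. By two applications of Lemma~\ref{lem:shrink}, the arm $\theta^\circ$ has loss at most $32\eps$ in every round. For adversarial bandits with bounded rewards, there is an algorithm whose expected regret to each fixed arm is $O(\sqrt{T|\net|})$ \cite{AB10}. Since $|\net|\le T^{d/(d+1)}$, the bound follows.
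\end{proof}

\begin{proof}[\bf Proof of the lower bound]
Let $k=\lfloor d/2\rfloor$, $L=4\lceil(24T)^{2/k}\rceil$ and $\eps=1/(10L^2)$. Use the instance of Section~\ref{sec:gadget} with $K=kL$, and index the tilt by $(i,j)\in[k]\times[L]$. The secret consists of $k$ independent angles $\varphi_i$, each a uniform multiple of $2\pi/L$. Put
\[
f_{ij}=\frac{\eps}{4K}\cos\Big(\varphi_i-\frac{(2j+1)\pi}L\Big).
\]
To the plain actions add one needle, with the needle level and signature $\ip{f,\tau}-\|f\|_1+\eta$. By rotational symmetry, $\|f\|_1\le\eps/4$ does not depend on the secret, so all costs are known. The vector $f$ is linear in $\hat\theta=(\cos\varphi_i,\sin\varphi_i)_{i\le k}/\sqrt k$, and the corresponding matrix satisfies $\|\Phi x\|_1\le\frac\eps2\|x\|_2$. So this is a reward-context instance.

By (P3), the contract with $p_0=0$, $x=\frac12$ and $\tau=\operatorname{sign}f$ earns at least $\frac14+\frac\eps4$. By (P1), a contract that does not induce the needle has loss at least $\eps/4$.

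Fix a contract, and call $i$ \emph{matched} if $f_{ij}\tau_{ij}>0$ for all $j$. The signs of $(f_{ij})_j$ determine $\varphi_i$. So the indices are matched independently, each with probability at most $1/L$. As $4$ divides $L$, each cosine above has absolute value at least $\sin(\pi/L)\ge2/L$. An unmatched index therefore contributes at least $\eps/(2kL^2)=5\eps^2/k$ to $\|f\|_1-\ip{f,\tau}$.

By (P2), the needle is taken only if $\|f\|_1-\ip{f,\tau}\le2\eps^2$. This requires at least $k/2$ matched indices, which has probability at most $2^kL^{-k/2}\le1/(24T)$. The divergence from $F^{\mathrm{ref}}$ is at most $3$ when the needle is taken, and zero otherwise. Lemma~\ref{lem:hide} with $B=1$ gives regret at least $\eps T/8=\Omega(T^{1-4/k})$.
\end{proof}

\section{Computational Hardness}

In \emph{learning parity with noise} (LPN), one must recover $z\in\{0,1\}^k$ from independent samples $(w,b)$. Here $w\in\{0,1\}^k$ is uniform, and $b$ is the parity of $\ip{w,z}$, flipped with probability $1/4$. The LPN assumption \cite{BFKL93} states that no randomized $\mathrm{poly}(k)$-time algorithm recovers every $z$ with probability at least $2/3$.

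\begin{theorem}\label{thm:lpn}
Under the LPN assumption, for all constants $C,c>0$, no algorithm running in time $\mathrm{poly}(n,d,T)$ has regret $O((nd)^CT^{1-c})$. This holds even for linear contracts, two outcomes and i.i.d.\ cost contexts.
\end{theorem}
\begin{proof}
Let $\eta=1/(8k^3)$. Success has reward $1$ and failure has reward $0$. Given $w$, the agent can \emph{shirk}, at cost $0$ and with success probability $1/4$. For each odd $j\in[k]$, he can also \emph{work}, with success probability $3/4$ and at cost $\frac18+\eta(\ip{w,z}-j)^2$. The inner product is taken over the integers. These costs are affine in $\hat\theta=zz^\top/k\in\mathbb B_{k^2}$, with contexts $\eta k\,(ww^\top-2j\operatorname{diag}w)$ of norm at most $1$.

The cheapest way to work costs $\frac18$ if $\ip{w,z}$ is odd, and $\frac18+\eta$ if it is even. So the agent works exactly when his share $x$ is at least $\frac14$ in the odd case, or at least $\frac14+2\eta$ in the even case. One LPN sample $(w,b)$ thus simulates a round exactly. For $x\in[\frac14,\frac14+2\eta)$, report success if and only if $b=1$. For any other $x$, the success probability is known.

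Read a share $x<\frac14+\eta$ as the guess ``odd'', and any other share as ``even''. A wrong guess has loss at least $3\eta/4$: in the odd case the share is too large by at least $\eta$, and in the even case the agent shirks while $\OPT\ge3/8$.

For some $T=\mathrm{poly}(k)$, the assumed regret is at most $\eta T/(20k)$. The guess in a uniformly random round is then wrong with probability at most $1/(15k)$. To predict the parity for a uniform $w$, simulate up to a random round and present $w$ in that round. For each $i$, do this for a uniform $w$ and for $w$ with bit $i$ flipped. The two parities differ exactly when $z_i=1$. All $2k$ predictions are correct with probability at least $13/15$, which contradicts the assumption.
\end{proof}

\section{Conclusion and Future Directions}

Under moral hazard, unknown costs can be learned with regret $\widetilde O((nd)^{1/4}T^{3/4})$ however rich the outcome space is, and this rate is optimal. Unknown outcome distributions make general contracts exponentially hard to learn. Two questions remain.

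\xhdr{Constant $n$ or $d$.} Theorem~\ref{thm:lower} needs $n$ and $d$ to be at least logarithmic in $T$. We do not determine the exponent of $T$ when one of them is a fixed constant, nor the constant hidden in the exponent $1-\Theta(1/d)$ of Theorem~\ref{thm:reward}.

\xhdr{Efficient special cases.} Theorem~\ref{thm:lpn} uses many actions with the same outcome distribution. It leaves room for polynomial-time algorithms when the number of actions is constant, or when the distributions are well conditioned.

\end{document}
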